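\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\LIP}{\mathrm{LIP}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\bLip}{\mathbf{Lip}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\up}{\upsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Poisson's equations via distance functions]{Poisson's equations on compact Ricci limit spaces via distance functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Honda's theorem that solutions of Poisson's equations on compact Ricci limit spaces, together with their gradients, are continuous under Gromov-Hausdorff convergence. The proof combines the Laplacian comparison theorem with the identity $|\nabla r|=1$ for distance functions. As applications we recover his continuity theorems for Schr\"odinger operators, generalized Yamabe constants and the Hodge Laplacian on $1$-forms.
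\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix $n\ge 2$, $K\in\mathbf{R}$ and $d>0$. We write $M(n,K,d)$ for the class of closed $n$-dimensional Riemannian manifolds with $\mathrm{Ric}\ge K(n-1)$ and diameter at most $d$, each carrying its normalized volume measure. Its measured Gromov-Hausdorff closure is $\overline{M(n,K,d)}$, and the members of the closure are called \textit{Ricci limit spaces}.

On such a space $(X,\up)$, Cheeger-Colding \cite{cc3} constructed a tangent bundle with an inner product, and hence a Laplacian. For $f\in H^{1,2}(X)$ and $g\in L^2(X)$, one writes $f\in\mathcal{D}^2(\Delta^{\up},X)$ and $\Delta^{\up}f=g$ if
\[\int_X\la\nabla f,\nabla h\ra\,d\up=\int_Xgh\,d\up\]
for all Lipschitz functions $h$.

Honda \cite{h18} showed that four elliptic problems behave continuously on $\overline{M(n,K,d)}$. Our purpose is to give a short proof of his basic theorem, which concerns Poisson's equations, and then to treat the other three problems by the same tools. We do not discuss the local statements or the applications to second-order calculus in \cite{h18}.

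Throughout the paper we fix a convergent sequence
\[(X_i,\up_i)\stackrel{GH}{\to}(X_\infty,\up_\infty)\quad\text{in }\overline{M(n,K,d)},\qquad \mathrm{diam}\,X_\infty>0.\]
The sequence may collapse, and the spaces $X_i$ may be singular. Weak and strong $L^p$-convergence along it are understood as in \cite{h18}, and are recalled in subsection 2.2.

\subsection{Poisson's equations}
The main theorem is \cite[Theorem 1.1]{h18}.

\begin{theorem}\label{pois}
Let $(X,\up)\in\overline{M(n,K,d)}$ with $\mathrm{diam}\,X>0$, and let $g\in L^2(X)$.
\begin{enumerate}
\item The equation $\Delta^{\up}f=g$ is solvable in $\mathcal{D}^2(\Delta^{\up},X)$ exactly when $g$ has mean zero.
\item In that case exactly one solution has mean zero. Call it $(\Delta^{\up})^{-1}g$.
\item Suppose that $g_i\in L^2(X_i)$ have mean zero and converge $L^2$-weakly to $g_\infty$. Put $f_i:=(\Delta^{\up_i})^{-1}g_i$ for $i\le\infty$. Then $f_i\to f_\infty$ and $\nabla f_i\to\nabla f_\infty$ $L^2$-strongly.
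\end{enumerate}
\end{theorem}

The difficulty lies in (3), where one must identify the limit of the gradients. The following approaches are known.
\begin{itemize}
\item The proof in \cite{h18} invokes the Rellich theorem and the closedness of the Laplacian from \cite{h15}, and an approximation theorem from \cite{h11}. These depend on rectifiable charts made of distance functions. The earlier solution of Fukaya's conjecture \cite{fu} on eigenvalues in \cite{cc3} uses gradient estimates and the Bochner formula.
\item Gigli-Mondino-Savar\'e \cite{gms} proved Mosco convergence of the energies by identifying the Fisher information with the squared Wasserstein slope of the entropy. Convergence of gradients was derived from this by Ambrosio-Stra-Trevisan \cite{ast} and Ambrosio-Honda \cite{ah}.
\item Nobili-Renzi-Vitillaro \cite{nrv} obtained Mosco convergence by approximating test plans with polygonal Wasserstein geodesics. See \cite{anrv} for a local version. Under the measure contraction property $MCP(K,N)$ alone, their lower bound for the energy loses a factor $2^N$.
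\end{itemize}
The last two approaches also cover spaces that we do not consider here.

Let $r_p$ be the distance function from $p$. By definition, vector fields converge weakly when their inner products with the fields $\nabla r_p$ do. So we have to answer the following.

\medskip
\noindent\textbf{Question.} Why does $\la\nabla r_p,\nabla F\ra$ pass to the limit for a fixed Lipschitz function $F$?
\medskip

Our answer has two steps. First, Laplacian comparison says that $\dv(r_p\nabla r_p)$ is a measure of bounded mass. Integrals of $r_p\la\nabla r_p,\nabla F\ra$ are therefore insensitive to uniformly small changes of $F$, and this gives the one-sided bound
\[\limsup_{i\to\infty}\int_{X_i}\phi\,r_{p_i}\la\nabla r_{p_i},\nabla F\ra\,d\up_i\le\int_{X_\infty}\phi\,r_{p_\infty}|\nabla F|\,d\up_\infty\qquad(\phi\ge0).\]
Second, this bound is an \textit{equality} for $F=r_{p_\infty}$, because $|\nabla r_p|=1$ on every space. Taking the first variation at $F=r_{p_\infty}$ turns the inequality into the required convergence.

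The proof of Theorem \ref{pois} thus needs no optimal transport, heat flow, Hessian estimate or blow-up argument. About limit spaces we quote only the first-order calculus needed to state the theorem, the volume comparison and the Poincar\'e inequality. Each of these concerns a single space, and no stability theorem for energies or gradients is quoted.

I have not found this two-step argument in the literature, but its ingredients have precedents. Minimizing over balls to control slopes is used in \cite{ad,adg}. Differentiating an inequality at a case of equality is the device that relates horizontal and vertical derivatives in \cite{ags,g15}. The truncation in subsection 3.2 is that of Boccardo-Murat \cite{bm}, and the discrete convolution there is classical. Density of functions built from distance functions appears in \cite{ast}.

\subsection{Schr\"odinger equations}
Let $2<p<\infty$ and $s:=2p/(p-2)$. Consider the Sobolev inequality
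\begin{equation}\label{sob}
\|f\|_{L^s}^2\le A\|\nabla f\|_{L^2}^2+B\|f\|_{L^2}^2\qquad\text{for all Lipschitz }f.
\end{equation}
When the spectrum of $\Delta^{\up}+g$ is discrete, we list it as $\lambda^g_0(X)\le\lambda^g_1(X)\le\cdots$. The next result is \cite[Theorem 1.5]{h18}.

\begin{theorem}\label{schro}
Suppose that (\ref{sob}) holds on all $X_i$, $i<\infty$, with the same $A,B\ge0$. Let $q>p/2$, and let $g_i$ converge $L^q$-weakly to $g_\infty$.
\begin{enumerate}
\item Inequality (\ref{sob}) holds on $X_\infty$, and each $\Delta^{\up_i}+g_i$, $i\le\infty$, has discrete spectrum.
\item For each $k$, $\lambda_k^{g_i}(X_i)\to\lambda_k^{g_\infty}(X_\infty)$. If $L^2$-normalized $\lambda_k^{g_i}(X_i)$-eigenfunctions $f_i$ converge $L^2$-weakly to $f_\infty$, then $f_\infty$ is a $\lambda_k^{g_\infty}(X_\infty)$-eigenfunction, $f_i\to f_\infty$ $L^s$-strongly, and $\nabla f_i\to\nabla f_\infty$ $L^2$-strongly.
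\end{enumerate}
\end{theorem}

\subsection{Yamabe type equations}
Let $n\ge3$ and take $p=n$, so that $s=2n/(n-2)$. The generalized Yamabe constant $Y^g(X)$ is the infimum of $\int_X(|\nabla f|^2+gf^2)\,d\up$ over Lipschitz $f$ with $\|f\|_{L^s}=1$. The following is \cite[Theorem 1.7]{h18}.

\begin{theorem}\label{yama}
In the setting of Theorem \ref{schro} with $p=n$ and $A>0$, suppose that $\limsup_iY^{g_i}(X_i)<A^{-1}$. Then $Y^{g_i}(X_i)\to Y^{g_\infty}(X_\infty)$. If $L^s$-normalized minimizers $u_i\in H^{1,2}(X_i)$ converge $L^2$-weakly to $u_\infty$, then $u_\infty$ is a minimizer, $u_i\to u_\infty$ $L^s$-strongly, and $\nabla u_i\to\nabla u_\infty$ $L^2$-strongly.
\end{theorem}

\subsection{Hodge Laplace equations}
Let $\Delta^{\up}_{H,1}$ be Gigli's Hodge Laplacian on $1$-forms \cite{g18}, with the domain $\mathcal{D}^2(\Delta^{\up}_{H,1},X)$ used in \cite{h18}. Both are recalled in Section 6. Our last application is \cite[Theorem 1.12]{h18}.

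\begin{theorem}\label{hodge}
Suppose that $(X_i,\up_i)\in M(n,K,d)$ for $i<\infty$. Let $\omega_i$ be smooth $1$-forms with $\|\omega_i\|_{L^2}=1$ and $\Delta_{H,1}\omega_i=\lambda_i\omega_i$, where $\{\lambda_i\}_i$ is bounded. If $\omega_i\to\omega_\infty$ $L^2$-strongly, then $\lambda_i$ has a limit $\lambda$, $\omega_\infty\in\mathcal{D}^2(\Delta^{\up_\infty}_{H,1},X_\infty)$, and $\Delta^{\up_\infty}_{H,1}\omega_\infty=\lambda\omega_\infty$.
\end{theorem}

\subsection{Organization of the paper}
Section 2 lists the facts that we quote. Section 3 proves the convergence of gradients, and subsection 4.1 completes the proof of Theorem \ref{pois}. The rest of the paper is needed only for the applications: Theorems \ref{schro} and \ref{yama} are proved in Section 5, and Theorem \ref{hodge} in Section 6.

\section{Preliminaries}
The letter $C$ stands for positive constants that depend only on $n,K,d$, and $C_\phi$ may also depend on $\phi$. We write $\|\cdot\|_p$ for the $L^p$-norm on the space at hand. The space of Lipschitz functions on $X$ is $\LIP(X)$. For $f\in\LIP(X)$, $\bLip f$ is the Lipschitz constant and
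\[\Lip f(x):=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d_X(x,y)}.\]

\subsection{Ricci limit spaces}
Let $(X,\up)\in\overline{M(n,K,d)}$ with $\mathrm{diam}\,X>0$. We use the following standard facts.
\begin{itemize}
\item[(P1)] \textit{Volume comparison} \cite{cc1}. The space $X$ is geodesic, $\up(B_{2r}(x))\le C\up(B_r(x))$, and spheres and points are $\up$-null.
\item[(P2)] \textit{First-order calculus} \cite{ch}, \cite[Section 6]{cc3}. The gradient is a linear map from $\LIP(X)$ to sections of a measurable bundle $TX$ of Hilbert spaces, and $|\nabla f|=\Lip f$ a.e. It obeys the chain rule for $C^1$-functions of several variables, and $\nabla f=0$ a.e.\ on each level set of $f$. The fields $\phi\nabla f$ with $\phi,f\in\LIP(X)$ span a dense subspace of $L^2(TX)$. The gradient is closable in $L^2$, and the domain of its closure is the Hilbert space $H^{1,2}(X)$.
\item[(P3)] \textit{Poincar\'e inequality} \cite[Section 2]{cc3}, \cite{hk}. If $B$ is a ball of radius $r$ and $f_B$ is the mean of $f\in H^{1,2}(X)$ on $B$, then
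\[\int_B|f-f_B|^2\,d\up\le Cr^2\int_B|\nabla f|^2\,d\up.\]
\item[(P4)] \textit{Laplacian comparison} \cite{cg}. If $(X,\up)\in M(n,K,d)$, then for $p\in X$ and $0\le w\in\LIP(X)$,
\[-\int_Xr_p\la\nabla r_p,\nabla w\ra\,d\up\le C\int_Xw\,d\up.\]
\end{itemize}
We assume (P4) only for manifolds. By (P1) and (P2), $|\nabla r_p|=1$ a.e. By (P2), a sequence that is bounded in $H^{1,2}(X)$ and convergent in $L^2(X)$ converges weakly in $H^{1,2}(X)$.

\subsection{$L^p$-convergence}
As usual (see \cite{gms}), we embed all the $X_i$ isometrically in one compact metric space $Z$, so that $X_i\to X_\infty$ in the Hausdorff distance and $\up_i\to\up_\infty$ weakly. We regard $r_p$ as a function on $Z$. For $F\in\LIP(Z)$, the gradient $\nabla F$ on $X_i$ means that of $F|_{X_i}$. The notation $p_i\to p_\infty$ always implies $p_i\in X_i$.

Let $1<p<\infty$. Functions $f_i\in L^p(X_i)$ converge \textit{$L^p$-weakly}, written $f_i\wto f_\infty$, if their norms are bounded and
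\[\int\phi f_i\,d\up_i\to\int\phi f_\infty\,d\up_\infty\qquad\text{for all }\phi\in C(Z).\]
By duality with continuous functions, bounded sequences have weakly convergent subsequences, and the $L^p$-norm over any open subset of $Z$ is weakly lower semicontinuous. In \cite{h18} one tests with balls $B_r(z_i)$, $z_i\to z_\infty$, in place of $\phi$. The two definitions agree: one direction holds because spheres are null, and the other follows from weak compactness and Lebesgue's differentiation theorem.

Vector fields $W_i\in L^2(TX_i)$ converge \textit{$L^2$-weakly} if their norms are bounded and
\[\la W_i,\nabla r_{p_i}\ra\wto\la W_\infty,\nabla r_{p_\infty}\ra\qquad\text{whenever }p_i\to p_\infty.\]
We identify $1$-forms with vector fields. For both functions and fields, \textit{strong} convergence means weak convergence with $\limsup_i\|\cdot\|_p$ at most the norm of the limit.

Skorokhod's theorem \cite[Theorem 6.7]{bi} provides a probability space $(\Omega,P)$ and maps $\pi_i:\Omega\to X_i$ with law $\up_i$ such that $\pi_i\to\pi_\infty$ a.e. For a function $f$ on $X_i$, put $\hat f:=f\circ\pi_i$. With $p'=p/(p-1)$, we have the following familiar facts (cf.\ \cite{ks,h15}).
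\begin{itemize}
\item[(L1)] $f_i\to f_\infty$ $L^p$-strongly if and only if $\hat f_i\to\hat f_\infty$ in $L^p(\Omega)$.
\item[(L2)] If $f_i\wto f_\infty$ in $L^p$ and $g_i\to g_\infty$ $L^{p'}$-strongly, then $\int f_ig_i\,d\up_i\to\int f_\infty g_\infty\,d\up_\infty$.
\end{itemize}
Indeed, $f_i\wto f_\infty$ implies $\int\hat f_i\hat g\,dP\to\int\hat f_\infty\hat g\,dP$ for continuous $g$ on $X_\infty$, hence for all $g\in L^{p'}(X_\infty)$. Taking $g=|f_\infty|^{p-2}f_\infty$ and using the uniform convexity of $L^p(\Omega)$ gives the nontrivial half of (L1). Then (L2) follows by taking $g=g_\infty$.

\section{$L^2$-convergence of gradients}
The goal of this section is Theorem \ref{rell}. The main step is Proposition \ref{key}, which answers the question in subsection 1.1.

\subsection{Derivatives along distance functions}
For a compact metric space $X$, $F\in\LIP(X)$ and $t>0$, put
\[S^X_tF(x):=\frac1t\max\{|F(y)-F(x)|;\ y\in X,\ d_X(x,y)\le t\}.\]
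Clearly $S^X_tF\le\bLip F$ and $\limsup_{t\to0}S^X_tF\le\Lip F$.

\begin{lemma}\label{smooth}
There is $u\in\LIP(X)$ with $|u-F|\le t\,\bLip F$ and $\Lip\,u\le S^X_tF$.
\end{lemma}
\begin{proof}
Let $m(x,\tau)$ be the minimum of $F$ on the closed ball of radius $\tau$ about $x$, and put
\[u(x):=\frac1t\int_0^tm(x,\tau)\,d\tau.\]
The first bound is clear. If $d_X(x,y)=h$, then $m(y,\tau)\ge m(x,\tau+h)$. Hence
\begin{align*}
t\,(u(x)-u(y))&\le\int_0^t\bigl(m(x,\tau)-m(x,\tau+h)\bigr)\,d\tau\\
&=\int_0^h\bigl(m(x,\tau)-m(x,\tau+t)\bigr)\,d\tau\le h\bigl(F(x)-m(x,t+h)\bigr).
\end{align*}
Combining this with the same estimate for $x$ and $y$ exchanged, we get
\[t\,|u(x)-u(y)|\le h\bigl(\max\{F(x),F(y)\}-m(x,t+2h)\bigr).\]
So $u$ is Lipschitz. By compactness, $m(x,t+2h)\to m(x,t)$ as $h\to0$, which gives the second bound.
\end{proof}

Fix $p_i\to p_\infty$ and $\phi\in\LIP(Z)$. For $i\le\infty$ and $w\in H^{1,2}(X_i)$, define
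\[\ell_i(w):=\int_{X_i}\phi\,r_{p_i}\la\nabla r_{p_i},\nabla w\ra\,d\up_i.\]

\begin{proposition}\label{key}
The functionals $\ell_i$ have the following properties.
\begin{enumerate}
\item $|\ell_i(w)|\le C_\phi\|w\|_\infty$ for all $i\le\infty$ and $w\in\LIP(X_i)$.
\item $\ell_i(G)\to\ell_\infty(G)$ for all $G\in\LIP(Z)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the inequality
\begin{equation}\label{mass}
\left|\int_Xr_p\la\nabla r_p,\nabla w\ra\,d\up\right|\le C\|w\|_\infty\qquad(p\in X,\ w\in\LIP(X)).
\end{equation}
It holds on manifolds, by (P4) applied to $\|w\|_\infty\pm w$. Since $\phi\nabla w=\nabla(\phi w)-w\nabla\phi$, it implies (1) on any space where it holds.

We first prove (2) assuming that (\ref{mass}) holds on $X_i$ for every $i<\infty$. By linearity we may suppose that $\phi\ge0$.

Let $F\in\LIP(Z)$ and $t>0$, and let $u_i$ be given by Lemma \ref{smooth} for $F|_{X_i}$. Then
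\[\ell_i(F)=\ell_i(u_i)+\ell_i(F-u_i)\le\int_{X_i}\phi\,r_{p_i}\,S^{X_i}_tF\,d\up_i+C_\phi\,t\,\bLip F.\]
If $x_i\to x_\infty$, then $\limsup_iS^{X_i}_tF(x_i)\le S^{X_\infty}_tF(x_\infty)$, because the points attaining the maxima subconverge to a point of $X_\infty$. We apply Fatou's lemma twice, first on $\Omega$ as $i\to\infty$ and then on $X_\infty$ as $t\to0$. The result is
\begin{equation}\label{oneside}
\limsup_{i\to\infty}\ell_i(F)\le\int_{X_\infty}\phi\,r_{p_\infty}|\nabla F|\,d\up_\infty.
\end{equation}

Now take $F=r_{p_\infty}+\epsilon G$ with $\epsilon>0$. We have $|r_{p_\infty}-r_{p_i}|\le d_Z(p_i,p_\infty)$ and $|\nabla r_{p_i}|=1$ a.e.\ on $X_i$. Therefore (1) gives
\[\ell_i(r_{p_\infty})=\ell_i(r_{p_i})+o(1)=\int_{X_\infty}\phi\,r_{p_\infty}\,d\up_\infty+o(1).\]
On the other hand, a.e.\ on $X_\infty$,
\[|\nabla F|\le\frac{1+|\nabla F|^2}{2}=1+\epsilon\la\nabla r_{p_\infty},\nabla G\ra+\frac{\epsilon^2}{2}|\nabla G|^2.\]
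When we insert these two facts in (\ref{oneside}), the terms of order zero cancel. Dividing by $\epsilon$, we obtain
\[\limsup_{i\to\infty}\ell_i(G)\le\ell_\infty(G)+C_\phi\,\epsilon\,(\bLip G)^2.\]
Letting $\epsilon\to0$, and then replacing $G$ by $-G$, proves (2).

It remains to check (\ref{mass}) on an arbitrary Ricci limit space $X$. Write $X$ as a limit of manifolds, and extend $w$ to a Lipschitz function on the ambient space of that sequence without increasing its supremum norm. We have just proved (2) for such a sequence. With $\phi=1$, it passes (\ref{mass}) to the limit.
\end{proof}

\subsection{Rellich type compactness}
The next statement is the case of exponent $2$ on compact spaces of \cite[Theorem 4.9]{h15}.

\begin{theorem}\label{rell}
Let $f_i\in H^{1,2}(X_i)$ be bounded in $H^{1,2}$, and suppose that $f_i\wto f_\infty$ in $L^2$. Then $f_\infty\in H^{1,2}(X_\infty)$, $f_i\to f_\infty$ $L^2$-strongly, and $\nabla f_i\wto\nabla f_\infty$ in $L^2$.
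\end{theorem}
\begin{proof}
We may suppose that $\|f_i\|_{H^{1,2}}\le1$.

\begin{claim}\label{conv}
For each $\delta>0$ there is $F_\delta\in\LIP(Z)$ such that
\[\|f_i-F_\delta\|_{L^2(X_i)}\le C\delta,\qquad\|\nabla F_\delta\|_{L^2(X_i)}\le C\]
for all large $i$ and for $i=\infty$.
\end{claim}

To see this, take a maximal $\delta$-separated subset $\{z_j\}_j$ of $X_\infty$. By (P1), each point of $Z$ is within distance $4\delta$ of at most $C$ of the points $z_j$. Put
\[U_j:=\{r_{z_j}<2\delta\}\subset Z,\qquad\eta_j:=(2\delta-r_{z_j})_+,\qquad\psi_j:=\frac{\eta_j}{\max\{\delta/2,\sum_k\eta_k\}}.\]
Each $\psi_j$ is $(C/\delta)$-Lipschitz and vanishes outside $U_j$. Moreover $\sum_j\psi_j=1$ on the $\delta/2$-neighborhood of $X_\infty$, hence on $X_i$ for large $i$.

Choose $z_{i,j}\to z_j$. The means of $f_i$ on the balls $B_{3\delta}(z_{i,j})\subset X_i$ converge to numbers $c_j$. For large $i$ these balls contain $U_j\cap X_i$ and overlap at most $C$ times. Thus (P3) gives
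\begin{equation}\label{osc}
\sum_j\int_{U_j}|f_i-c_j|^2\,d\up_i\le C\delta^2
\end{equation}
for large $i$. By lower semicontinuity, (\ref{osc}) also holds for $i=\infty$. Put $F_\delta:=\sum_jc_j\psi_j$. Almost everywhere on $X_i$,
\[F_\delta-f_i=\sum_j(c_j-f_i)\psi_j,\qquad\nabla F_\delta=\sum_j(c_j-f_i)\nabla\psi_j.\]
The claim now follows from (\ref{osc}) and the bounded overlap.

Letting $\delta\to0$ in Claim \ref{conv} shows that $f_\infty\in H^{1,2}(X_\infty)$ with $\|\nabla f_\infty\|_2\le C$. The claim also gives $\limsup_i\|f_i\|_2\le\|f_\infty\|_2+C\delta$, so $f_i\to f_\infty$ strongly.

We turn to the gradients. For $w\in\LIP(X_i)$ and $\epsilon>0$, let $w_\epsilon$ be the truncation of $w$ at $\pm\epsilon$. Then $\nabla(w-w_\epsilon)=1_{\{|w|>\epsilon\}}\nabla w$ a.e. Applying Proposition \ref{key}(1) to $w_\epsilon$, we get
\[|\ell_i(w)|\le C_\phi\Bigl(\epsilon+\int_{\{|w|>\epsilon\}}|\nabla w|\,d\up_i\Bigr)\le C_\phi\bigl(\epsilon+\epsilon^{-1}\|w\|_2\|\nabla w\|_2\bigr).\]
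By density, the last bound holds for all $w\in H^{1,2}(X_i)$. With $w=f_i-F_\delta$ and $\epsilon=\sqrt\delta$, it reads
\[|\ell_i(f_i)-\ell_i(F_\delta)|\le C_\phi\sqrt\delta\]
for large $i$ and for $i=\infty$. Proposition \ref{key}(2) for $G=F_\delta$ then yields $\ell_i(f_i)\to\ell_\infty(f_\infty)$.

Since $\phi$ is arbitrary, any weak limit $\xi$ of a subsequence of $\la\nabla r_{p_i},\nabla f_i\ra$ satisfies $r_{p_\infty}\xi=r_{p_\infty}\la\nabla r_{p_\infty},\nabla f_\infty\ra$ a.e. As $r_{p_\infty}>0$ a.e., we conclude that $\nabla f_i\wto\nabla f_\infty$.
\end{proof}

\section{Poisson's equations}
\subsection{Continuity of solutions}
We call $\{h_i\}_{i\le\infty}$ a \textit{cylindrical sequence} if
\[h_i=\Phi(r_{p_{i,1}},\dots,r_{p_{i,m}})\]
for some $\Phi\in C^1(\mathbf{R}^m)$ and some points $p_{i,k}\to p_{\infty,k}$. In that case $h_i\to h_\infty$ uniformly on $Z$, and $\nabla h_i$ is a combination of the fields $\nabla r_{p_{i,k}}$ with uniformly convergent coefficients. The functions $h_\infty$ arising in this way form a linear space $\mathcal{C}$.

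\begin{lemma}\label{dense}
The space $\mathcal{C}$ is dense in $H^{1,2}(X_\infty)$.
\end{lemma}
\begin{proof}
Let $h$ be an $L$-Lipschitz function on $X_\infty$, and let $z_1,\dots,z_m$ be $\epsilon$-dense in $X_\infty$. The function $\min_k(h(z_k)+Lr_{z_k})$ is within $2L\epsilon$ of $h$, and it is within $\beta^{-1}\log m$ of
\[-\frac1\beta\log\sum_k\exp\bigl(-\beta(h(z_k)+Lr_{z_k})\bigr)\in\mathcal{C}.\]
The gradient of the last function is a convex combination of the fields $L\nabla r_{z_k}$, so its length is at most $L$. Hence $h$ is a weak $H^{1,2}$-limit of elements of $\mathcal{C}$. Since the weak closure of a linear subspace is its norm closure, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pois}]
Testing with the constant $1$ shows that $g$ must have mean zero. By (P3), $\|\nabla f\|_2$ is an equivalent Hilbert norm on the functions of mean zero in $H^{1,2}(X)$. The Riesz representation theorem therefore gives (1) and (2), together with the bound
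\[\|(\Delta^{\up})^{-1}g\|_{H^{1,2}}\le C\|g\|_2.\]

For (3), this bound and Theorem \ref{rell} show that every subsequence has a further subsequence along which $f_i\to f$ strongly and $\nabla f_i\wto\nabla f$, for some $f\in H^{1,2}(X_\infty)$ of mean zero. Let $\{h_i\}_i$ be cylindrical. By the definition of weak convergence, we can pass to the limit in
\[\int_{X_i}\la\nabla f_i,\nabla h_i\ra\,d\up_i=\int_{X_i}g_ih_i\,d\up_i.\]
Lemma \ref{dense} then gives $\Delta^{\up_\infty}f=g_\infty$, so $f=f_\infty$. Hence the whole sequence converges. Finally, (L2) gives
\[\|\nabla f_i\|_2^2=\int_{X_i}f_ig_i\,d\up_i\to\int_{X_\infty}f_\infty g_\infty\,d\up_\infty=\|\nabla f_\infty\|_2^2,\]
so the gradients converge strongly.
\end{proof}

\subsection{Pairings and approximations}
For the applications we record some consequences of Theorem \ref{rell} and Lemma \ref{dense}. From now on, convergence with no exponent specified is in $L^2$.

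\begin{corollary}\label{pair}
Let $W_i\wto W_\infty$ weakly and $U_i\to U_\infty$ strongly be sequences of vector fields.
\begin{enumerate}
\item $\|W_\infty\|_2\le\liminf_i\|W_i\|_2$ and $\int\la W_i,U_i\ra\,d\up_i\to\int\la W_\infty,U_\infty\ra\,d\up_\infty$. In particular, sums of strongly convergent fields converge strongly.
\item If the functions $a_i$ are uniformly bounded and converge strongly, then $a_iU_i\to a_\infty U_\infty$ strongly.
\item For each $h\in H^{1,2}(X_\infty)$ there are $h_i\in\LIP(X_i)$ such that $h_i\to h$ and $\nabla h_i\to\nabla h$ strongly. We call $\{h_i\}_i$ a recovery sequence for $h$.
\end{enumerate}
\end{corollary}
\begin{proof}
Consider finite sums $V_i=\sum_ka_{i,k}\nabla r_{p_{i,k}}$, where $p_{i,k}\to p_{\infty,k}$ and the coefficients are uniformly bounded and strongly convergent. By (L2),
\[\int\la W_i,V_i\ra\,d\up_i\to\int\la W_\infty,V_\infty\ra\,d\up_\infty.\]
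Theorem \ref{rell} applied to the distance functions shows that $V_i\wto V_\infty$. Taking $W_i=V_i$, we see that $V_i\to V_\infty$ strongly. By (P2) and Lemma \ref{dense}, the possible limits $V_\infty$ are dense in $L^2(TX_\infty)$. The lower semicontinuity in (1) now follows from the Cauchy-Schwarz inequality.

Expanding the square gives $\|U_i-V_i\|_2\to\|U_\infty-V_\infty\|_2$, and the right side can be made arbitrarily small. This reduces (2) and the rest of (1) to the case $U_i=V_i$, which we have treated.

Statement (3) holds for $h\in\mathcal{C}$, because $\nabla h_i$ has the form $V_i$ for a cylindrical sequence. For general $h$, Lemma \ref{dense} and a diagonal argument give $h_i$ with $\hat h_i\to\hat h$ in $L^2(\Omega)$ and $\|\nabla h_i\|_2\to\|\nabla h\|_2$. Theorem \ref{rell} supplies the weak convergence of the gradients.
\end{proof}

\section{Schr\"odinger operators and generalized Yamabe constants}
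As in \cite{h18}, the two proofs are variational. Working on $\Omega$ lets us use the classical convergence theorems of integration directly.

Assume the hypotheses of Theorem \ref{schro}, and note that $2<2q'<s$. Put
\[Q_i(f,h):=\int_{X_i}\bigl(\la\nabla f,\nabla h\ra+g_ifh\bigr)\,d\up_i,\qquad Q_i(f):=Q_i(f,f).\]

\begin{lemma}\label{form}
Under these hypotheses the following hold.
\begin{enumerate}
\item Inequality (\ref{sob}) holds for all $f\in H^{1,2}(X_i)$ and all $i\le\infty$.
\item There is $\Lambda$, independent of $i\le\infty$, with $|\int g_if^2\,d\up_i|\le\frac12\|\nabla f\|_2^2+\Lambda\|f\|_2^2$.
\item If $f_i\wto f_\infty$ and $h_i\wto h_\infty$ are bounded in $H^{1,2}$, then $\int g_if_ih_i\,d\up_i\to\int g_\infty f_\infty h_\infty\,d\up_\infty$.
\item If $f_i$ and $\nabla f_i$ converge strongly, then $f_i\to f_\infty$ $L^s$-strongly.
\end{enumerate}
\end{lemma}
\begin{proof}
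For $i<\infty$, (1) holds by density. For $i=\infty$, apply it to a recovery sequence and use Fatou's lemma on $\Omega$.

Statement (2) follows from (1), H\"older's inequality, and the interpolation inequality $\|f\|_{2q'}^2\le\epsilon\|f\|_s^2+c(\epsilon,q,s)\|f\|_2^2$.

In (3), the functions $\hat f_i$ and $\hat h_i$ converge in $L^2(\Omega)$ by Theorem \ref{rell}, and they are bounded in $L^s(\Omega)$. So they converge in $L^{2q'}(\Omega)$, and (L2) applies to $g_i$ and $f_ih_i$.

For (4), let $\{h_i\}_i$ be cylindrical. Applying (1) to $f_i-h_i$ for $i\le\infty$ gives
\[\limsup_{i\to\infty}\|\hat f_i-\hat f_\infty\|_s\le2\sqrt{A+B}\,\|f_\infty-h_\infty\|_{H^{1,2}}.\]
The right side is arbitrarily small by Lemma \ref{dense}.
\end{proof}

\subsection{Schr\"odinger operators}
\begin{proof}[Proof of Theorem \ref{schro}]
By Lemma \ref{form}(2), each form $Q_i$ is closed and bounded below by $-\Lambda$. Its domain $H^{1,2}(X_i)$ embeds compactly in $L^2(X_i)$, by Theorem \ref{rell} for a constant sequence. Together with Lemma \ref{form}(1), this proves (1).

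Write $\lambda_{i,k}:=\lambda_k^{g_i}(X_i)$. Take recovery sequences for a basis of a $(k+1)$-dimensional subspace of $H^{1,2}(X_\infty)$. Their Gram matrices converge, both for $Q_i$ and for the $L^2$-product. The min-max principle therefore gives $\limsup_i\lambda_{i,k}\le\lambda_{\infty,k}$.

Conversely, take orthonormal eigenfunctions $f_{i,0},\dots,f_{i,k}$ for $\lambda_{i,0},\dots,\lambda_{i,k}$. They are bounded in $H^{1,2}$ by Lemma \ref{form}(2). Any subsequence has a further one along which $\lambda_{i,l}\to\mu_l$ and $f_{i,l}\to f_{\infty,l}$ strongly for all $l\le k$. The limits are orthonormal. Testing with recovery sequences gives
\[Q_\infty(f_{\infty,l},h)=\mu_l\int f_{\infty,l}\,h\,d\up_\infty\qquad\text{for all }h\in H^{1,2}(X_\infty).\]
Hence $\lambda_{\infty,k}\le\mu_k$, and so $\lambda_{i,k}\to\lambda_{\infty,k}$.

For $f_i$ as in (2), the same test shows that $f_\infty$ is a normalized $\lambda_{\infty,k}$-eigenfunction. Moreover
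\[\|\nabla f_i\|_2^2=\lambda_{i,k}-\int g_if_i^2\,d\up_i\to\|\nabla f_\infty\|_2^2.\]
Lemma \ref{form}(4) gives the $L^s$-strong convergence.
\end{proof}

\subsection{Generalized Yamabe constants}
\begin{proof}[Proof of Theorem \ref{yama}]
Write $Y_i:=Y^{g_i}(X_i)$. By Lemma \ref{form}, the infimum may be taken over $H^{1,2}(X_i)$, and recovery sequences give $\limsup_iY_i\le Y_\infty$. Also $Y_i\ge-\|g_i\|_q$.

Take any $u_i$ with $\|u_i\|_s=1$ and $Q_i(u_i)-Y_i\to0$; minimizers are a special case. This sequence is bounded in $H^{1,2}$. Any subsequence has a further one along which
\[Y_i\to Y,\qquad\hat u_i\to\hat u\ \text{ in }L^2(\Omega)\text{ and a.e.},\qquad\|\nabla u_i\|_2^2\to\|\nabla u\|_2^2+e,\]
where $u\in H^{1,2}(X_\infty)$ and $e\ge0$. Put $a:=\|u\|_s\le1$ and $b:=(1-a^s)^{1/s}$. The Brezis-Lieb lemma \cite{bl} on $\Omega$ gives $\|\hat u_i-\hat u\|_s\to b$.

Let $\{h_i\}_i$ be a recovery sequence for $u$. By Lemma \ref{form}(4) and Corollary \ref{pair},
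\[\|u_i-h_i\|_s\to b,\qquad\|u_i-h_i\|_2\to0,\qquad\|\nabla(u_i-h_i)\|_2^2\to e.\]
So (\ref{sob}) gives $b^2\le Ae$. Next,
\[Y=Q_\infty(u)+e\ge Y_\infty a^2+e\ge Ya^2+e.\]
Since $0\le1-a^2\le b^2$, we obtain $e\le Y(1-a^2)\le\max\{Y,0\}Ae$. But $YA<1$, so $e=0$. Consequently $b=0$, $a=1$ and $Y=Q_\infty(u)=Y_\infty$. As the subsequence was arbitrary, all the assertions follow.
\end{proof}

\section{Differential forms}
In this section $(X_i,\up_i)\in M(n,K,d)$ for $i<\infty$, and we drop the measure from the notation for operators. We follow the plan of \cite{h18}, which is to approximate test objects on $X_\infty$ by smooth ones. This is the only place where the heat flow and the Bochner formula enter.

\subsection{Test classes}
We recall Gigli's calculus \cite[Chapter 3]{g18} on $X=X_\infty$. A \textit{test function} is a function $a\in\mathcal{D}^2(\Delta,X)$ with $|\nabla a|\in L^\infty(X)$ and $\Delta a\in H^{1,2}(X)$. Test functions are Lipschitz. A \textit{test field}, or test $1$-form, is a finite sum of terms $a\nabla b$ with test functions $a,b$. Test fields are dense in $L^2(TX)$, and
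\[\dv(a\nabla b)=-\delta(a\,db)=\la\nabla a,\nabla b\ra-a\Delta b,\qquad d(a\,db)=da\wedge db.\]
For test fields $V,W$ and a test function $k$, we have $Wk:=\la W,\nabla k\ra\in H^{1,2}(X)$. The Lie bracket $[V,W]\in L^2(TX)$ satisfies $[V,W]k=V(Wk)-W(Vk)$. Put
\[D(V,W):=V\,\dv\,W-W\,\dv\,V-[V,W].\]

For an $L^2$ $1$-form $\omega$, the $L^2$-forms $d\omega$ and $\delta\omega$, when they exist, are defined by
\[\int\la d\omega,V\wedge W\ra\,d\up=\int\la\omega,D(V,W)\ra\,d\up,\qquad\int k\,\delta\omega\,d\up=\int\la\omega,dk\ra\,d\up\]
for all test objects $V,W,k$. On a manifold these identities are integration by parts. Finally, $\omega\in\mathcal{D}^2(\Delta_{H,1},X)$ with $\Delta_{H,1}\omega=\zeta\in L^2$ means that $d\omega$ and $\delta\omega$ exist and that
\begin{equation}\label{weakhodge}
\int\la\zeta,\alpha\ra\,d\up=\int\bigl(\la d\omega,d\alpha\ra+\delta\omega\,\delta\alpha\bigr)\,d\up
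\end{equation}
for all test $1$-forms $\alpha$.

\begin{lemma}\label{test}
For each test function $a$ on $X_\infty$ there are uniformly bounded and uniformly Lipschitz $a_i\in C^\infty(X_i)$ such that $a_i,\nabla a_i,\Delta a_i$ converge strongly to $a,\nabla a,\Delta a$, and $\sup_i\|\mathrm{Hess}\,a_i\|_2<\infty$.
\end{lemma}
\begin{proof}
The operators $R_i:=(\Delta^{\up_i})^{-1}$ on functions of mean zero are self-adjoint, with spectrum in $[0,C]$. By Theorem \ref{pois} they preserve strong convergence. By the Weierstrass approximation theorem, so does $\Psi(R_i)$ for every $\Psi\in C([0,C])$.

Extend $a$ to a Lipschitz function on $Z$, and let $P^i_t$ be the heat flow on $X_i$. Take $\Psi(x)=x^{-1}e^{-t/x}$ with $\Psi(0)=0$, and apply $\Psi(R_i)$ to $a-\int a\,d\up_i$. This shows that $\Delta P^i_ta\to P^\infty_t\Delta a$ strongly for each $t>0$. Hence $a_i:=P^i_{t_i}a$ satisfies $\Delta a_i\to\Delta a$ strongly if $t_i\to0$ slowly enough. The means of $a_i$ converge to that of $a$, so Theorem \ref{pois} gives the convergence of $a_i$ and $\nabla a_i$.

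The uniform bounds follow from the maximum principle, the Bakry-\'Emery estimate $\bLip P^i_ta\le e^{-K(n-1)t}\bLip\,a$ (see \cite{bgl}), and the integrated Bochner formula
\[\|\mathrm{Hess}\,a_i\|_2^2\le\|\Delta a_i\|_2^2-K(n-1)\|\nabla a_i\|_2^2.\qedhere\]
\end{proof}

\subsection{Hodge Laplacian}
\begin{proof}[Proof of Theorem \ref{hodge}]
For a test field $V$, let $V_i$ be obtained by replacing each test function in $V$ with its approximation from Lemma \ref{test}. The fields $V_i$ are uniformly bounded, $\nabla V_i$ is bounded in $L^2$, and $V_i\to V$ strongly by Corollary \ref{pair}.

For two such sequences, $\la V_i,W_i\ra$ is bounded in $L^\infty$ and in $H^{1,2}$, and it converges weakly to $\la V,W\ra$ by Corollary \ref{pair}. Theorem \ref{rell} then gives
\begin{equation}\label{angle}
\la V_i,W_i\ra\to\la V,W\ra\ \text{ strongly},\qquad\nabla\la V_i,W_i\ra\wto\nabla\la V,W\ra.
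\end{equation}
It follows that $\dv\,V_i\to\dv\,V$ strongly, and that $V_i(W_ik_i)\wto V(Wk)$ for every test function $k$. Therefore
\[\int\la U_i,D(V_i,W_i)\ra\,d\up_i\to\int\la U,D(V,W)\ra\,d\up_\infty\]
for every test field $U$. Now $D(V_i,W_i)$ is bounded in $L^2$, and $\|\omega_i-U_i\|_2\to\|\omega_\infty-U\|_2$, which can be made arbitrarily small. We conclude that
\begin{equation}\label{dlim}
\int\la d\omega_i,V_i\wedge W_i\ra\,d\up_i=\int\la\omega_i,D(V_i,W_i)\ra\,d\up_i\to\int\la\omega_\infty,D(V,W)\ra\,d\up_\infty.
\end{equation}

We have $\|d\omega_i\|_2^2+\|\delta\omega_i\|_2^2=\lambda_i\le L$ for some $L$. For a finite sum $\beta=\sum_mV^m\wedge W^m$ with approximations $\beta_i$, (\ref{angle}) gives $\|\beta_i\|_2\to\|\beta\|_2$. So (\ref{dlim}) implies
\[\Bigl|\sum_m\int\la\omega_\infty,D(V^m,W^m)\ra\,d\up_\infty\Bigr|\le\sqrt L\,\|\beta\|_2.\]
By the Riesz representation theorem, $d\omega_\infty$ exists in $L^2$. By (\ref{dlim}),
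\[\int\la d\omega_i,\beta_i\ra\,d\up_i\to\int\la d\omega_\infty,\beta\ra\,d\up_\infty.\]

Take any subsequence along which $\lambda_i\to\lambda$ and $\delta\omega_i$ converges weakly. Passing to the limit in $\int k_i\,\delta\omega_i\,d\up_i=\int\la\omega_i,dk_i\ra\,d\up_i$ identifies the weak limit as $\delta\omega_\infty$. Now let $\alpha=a\,db$ be a test form, and put $\alpha_i:=a_i\,db_i$. Then $\alpha_i$ and $\delta\alpha_i$ converge strongly, and $d\alpha_i=da_i\wedge db_i$ has the form $\beta_i$. Hence every term of
\[\lambda_i\int\la\omega_i,\alpha_i\ra\,d\up_i=\int\bigl(\la d\omega_i,d\alpha_i\ra+\delta\omega_i\,\delta\alpha_i\bigr)\,d\up_i\]
converges, and we obtain (\ref{weakhodge}) for $\omega_\infty$ with $\zeta=\lambda\omega_\infty$. Since $\|\omega_\infty\|_2=1$, this identity determines $\lambda$. So the whole sequence $\{\lambda_i\}_i$ converges.
\end{proof}

\end{document}
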